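\documentclass[reqno]{amsart}

\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}[section]

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\mf}[1]{{\mathfrak #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\newcommand{\p}{\partial}

\title[Hydrodynamic Limit with slow bonds]{A Short Proof of the Hydrodynamic
Limit for Exclusion Processes with slow bonds in dimension $\ge 2$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $\Lambda$ be a smooth region of the torus $\bb T^d$, with exterior unit
normal $\zeta$. Franco, Neumann and Valle studied the symmetric exclusion
process on $N^{-1}\bb T^d_N$ in which a bond of direction $e_j$ joining
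$\Lambda$ to its complement has rate $|\zeta\cdot e_j|/N$, and all other bonds
have rate one. We give a short proof of its hydrodynamic limit, uniformly on
bounded time intervals. The membrane $\p\Lambda$ is handled by one summation by
parts, and the particle system by one martingale. No tightness argument,
replacement lemma or elliptic regularity is needed. We also correct the
description of the limiting operator. It is the self-adjoint extension of the
operator of Franco, Neumann and Valle given by Robin transmission conditions,
and the limit theorem is false for every other one, including the Friedrichs
extension.
\end{abstract}

\maketitle

\section{Introduction}

In a symmetric exclusion process, each bond of a graph carries a Poisson clock,
and the contents of its two endpoints are swapped whenever the clock rings. If
the graph is the discrete torus of side $N$ and all clocks have rate one, the
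density of particles follows the heat equation in the diffusive scale. A layer
of bonds with rates of order $N^{-1}$ changes this picture. It acts in the
limit as a permeable membrane, across which the density may jump.

In dimension one, environments that homogenize were studied in \cite{n,f}, and
environments that remain visible in the limit, slow bonds among them, in
\cite{fjl,fl,fgn}. A $d$-dimensional model with a product structure was treated
in \cite{v}. Curved membranes were introduced by Franco, Neumann and Valle
\cite{fnv}. In their model the membrane is the boundary of a smooth region
$\Lambda$, and the rate of a bond that crosses it depends on the angle of
incidence. Their argument consists of tightness, characterization of limit
points through a class $\mf D_\Lambda$ of test functions with constant jump
across $\p\Lambda$, and a study of the Friedrichs extension of an operator
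defined on $\mf D_\Lambda$. Later, Franco and Tavares \cite{ft} considered
crossing rates that do not depend on the angle. By means of replacement lemmas,
energy estimates and an analysis of surface integrals, they obtained in the
critical case a heat equation with Robin conditions on the membrane.

This paper gives a short proof of the main theorem of \cite{fnv}. The
hydrodynamic equation is $\p_t\rho=\mc L_\Lambda\rho$, which in classical
notation reads
\begin{equation}\label{robin}
\p_t\rho=\Delta\rho\ \text{ off }\p\Lambda\,,\qquad
\p_\zeta\rho^+=\p_\zeta\rho^-=\rho^+-\rho^-\ \text{ on }\p\Lambda\,,
\end{equation}
where $\zeta$ is the exterior normal and the signs $+$ and $-$ indicate limits
from outside and from inside $\Lambda$.

One point of the original formulation has to be corrected. It is asserted in
\cite[Lemma 3.4 and Theorem 2.2(c)]{fnv} that $\mf D_\Lambda$ is a core, so
that there would be only one self-adjoint extension to consider. (Numbers refer
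to the arXiv version.) This is not so when $d\ge2$. We show that the limit
theorem holds for exactly one self-adjoint extension, the one corresponding to
\eqref{robin}, and that this is not the Friedrichs extension. The model and the
hypotheses are those of \cite{fnv}, and our limit satisfies the integral
equation derived there for test functions in $\mf D_\Lambda$.

It is well known that the hydrodynamics of symmetric exclusion can be reduced
to a convergence statement for a single random walk, see \cite{n,f2,j}. For
this reduction we use the corrected empirical measure of Jara and Landim
\cite{jl} and Gon\c calves and Jara \cite{gj}, in the resolvent form of
\cite{fl,j}. We apply it to eigenfunctions, which served in \cite{fnv} to prove
uniqueness. Each mode then solves a scalar linear equation up to a small error,
and there are no limit points to characterize.

The general reductions take the convergence of the random walk as a hypothesis,
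and this is where the membrane has to be dealt with. Our contribution is Lemma
\ref{key}. The discrete current of a piecewise smooth function $G$ through the
slow bonds of direction $e_j$ agrees, up to $O(N^{-1})$, with a function $\phi$
that is $C^1$ on the whole torus. After subtracting $\phi$, the slow bonds are
negligible. The term containing $\phi$ is summed by parts over the whole torus,
and the surface integral appears only after the limit, from Green's formula.
Thus we need neither discrete traces nor Riemann sums on $\p\Lambda$, and $G$
has no boundary condition to satisfy. The passage from such a lemma to strong
convergence, by weak compactness and an energy identity, is customary in the
analysis of numerical schemes, see for instance \cite{egh}. Apart from Dynkin's
formula and Doob's inequality, we quote only textbook facts on Hilbert and
Sobolev spaces.

\smallskip

Section \ref{s2} contains the definitions and statements. The operator
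$\mc L_\Lambda$ is diagonalized in Section \ref{s3}. In Section \ref{s4} we
prove the hydrodynamic limit, and then justify the choice of the extension.

\section{Notation and Results}\label{s2}

Let $d\ge2$, $\bb T^d=\bb R^d/\bb Z^d$, $\bb T^d_N=(\bb Z/N\bb Z)^d$ and
$\Omega_N=\{0,1\}^{\bb T^d_N}$. We write $e_1,\dots,e_d$ for the canonical
basis of $\bb R^d$, and $\<\cdot,\cdot\>$ and $\|\cdot\|$ for the inner product
and the norm of $L^2=L^2(\bb T^d)$.

Fix a closed region $\Lambda\subset\bb T^d$ with non-empty smooth boundary
$\p\Lambda$, exterior unit normal $\zeta=(\zeta_1,\dots,\zeta_d)$ and surface
measure $dS$. A boundary of class $C^2$ is enough, and connectedness plays no
role. We extend $\zeta$ to a $C^1$ vector field on $\bb T^d$, for example by
cutting off the gradient of the signed distance to $\p\Lambda$.

The bond $[\frac xN,\frac{x+e_j}N]$ is called \emph{slow} if exactly one of its
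endpoints is in $\Lambda$. On each slow bond choose any point
$u_{x,j}\in\p\Lambda$, and set
\begin{equation*}
\xi^N_{x,x+e_j}=\xi^N_{x+e_j,x}=
\begin{cases}
|\zeta_j(u_{x,j})|/N\,, & \text{if the bond is slow,}\\
1\,, & \text{otherwise.}
\end{cases}
\end{equation*}
The exclusion process with slow bonds over $\p\Lambda$ has generator
\begin{equation*}
(L_N\Phi)(\eta)=\sum_{x\in\bb T^d_N}\sum_{j=1}^d\xi^N_{x,x+e_j}
\big\{\Phi(\eta^{x,x+e_j})-\Phi(\eta)\big\}\,,\qquad \Phi:\Omega_N\to\bb R\,,
\end{equation*}
where $\eta^{x,y}$ is $\eta$ with the values at $x$ and $y$ swapped. Let
$\{\eta_t:t\ge0\}$ be the Markov process with generator $N^2L_N$. If its
initial distribution is $\mu_N$, we denote its law by $\bb P^N_{\mu_N}$ and the
expectation by $\bb E^N_{\mu_N}$. A sequence $\{\mu_N\}$ is \emph{associated}
to a profile $\gamma:\bb T^d\to[0,1]$ if, for all $H\in C(\bb T^d)$ and
$\delta>0$,
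\begin{equation}\label{assoc}
\lim_{N\to\infty}\mu_N\Big\{\Big|\frac1{N^d}\sum_{x\in\bb T^d_N}
H(\tfrac xN)\,\eta(x)-\<\gamma,H\>\Big|>\delta\Big\}=0\,.
\end{equation}

\subsection{The Operator $\mc L_\Lambda$}

Let $W$ be the Sobolev space $H^1(\bb T^d\setminus\p\Lambda)$. For $f\in W$, we
denote by $\p_jf\in L^2$ the weak derivatives of $f$ in the open set
$\bb T^d\setminus\p\Lambda$, by $f^+$ and $f^-$ its traces on $\p\Lambda$ from
outside and from inside $\Lambda$, and by $[f]=f^+-f^-$ its jump. Put
\begin{equation*}
\mc E(f,G)=\sum_{j=1}^d\<\p_jf,\p_jG\>+\int_{\p\Lambda}[f]\,[G]\,dS\,,
\qquad f,G\in W\,.
\end{equation*}

\begin{definition}\label{operator}
The domain $D(\mc L_\Lambda)$ consists of those $f\in W$ for which there is
$g\in L^2$ with $\mc E(f,G)=-\<g,G\>$ for all $G\in W$. In this case,
$\mc L_\Lambda f=g$.
\end{definition}

This is the variational definition of the Laplacian with the transmission
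conditions in \eqref{robin}. In spectral theory, such operators are known as
$\delta'$-interactions, see \cite{bll}. The class $\mf D_\Lambda$ of \cite{fnv}
consists of the functions
\begin{equation}\label{small}
H=h+\lambda{\bf 1}_\Lambda\,,\quad\text{with }\ \lambda\in\bb R\,,\quad
h\in C^2(\bb T^d)\,,\quad \nabla h=-\lambda\zeta\ \text{ on }\p\Lambda\,,
\end{equation}
and the operator introduced there is $\mc L^0_\Lambda H=\Delta h$, with domain
$\mf D_\Lambda$.

\begin{proposition}\label{spec}
The operator $\mc L_\Lambda$ is a self-adjoint extension of $\mc L^0_\Lambda$,
and $\bb I-\mc L_\Lambda:D(\mc L_\Lambda)\to L^2$ is a bijection with compact
inverse. There is an orthonormal basis $\{F_k:k\ge0\}$ of $L^2$ such that
$\mc L_\Lambda F_k=-\kappa_kF_k$, with $\kappa_k\ge0$ and $\kappa_k\to\infty$.
\end{proposition}

\subsection{The hydrodynamic equation}

A bounded measurable function $\rho:\bb R_+\times\bb T^d\to\bb R$ is a
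\emph{weak solution} of
\begin{equation}\label{edp}
\p_t\rho=\mc L_\Lambda\rho\,,\qquad\rho(0,\cdot)=\gamma\,,
\end{equation}
if $\rho_t=\rho(t,\cdot)$ satisfies
\begin{equation}\label{weak}
\<\rho_t,H\>-\<\gamma,H\>=\int_0^t\<\rho_s,\mc L_\Lambda H\>\,ds
\end{equation}
for all $t\ge0$ and all $H\in D(\mc L_\Lambda)$. By Proposition \ref{spec},
this includes all $H\in\mf D_\Lambda$.

\begin{theorem}\label{main}
Let $\gamma:\bb T^d\to[0,1]$ be Borel measurable, and let $\{\mu_N\}$ be
associated to $\gamma$. Then \eqref{edp} has a unique weak solution $\rho$, and
\begin{equation*}
\lim_{N\to\infty}\bb P^N_{\mu_N}\Big\{\sup_{0\le t\le T}\Big|\frac1{N^d}
\sum_{x\in\bb T^d_N}H(\tfrac xN)\,\eta_t(x)
-\int_{\bb T^d}H(u)\rho(t,u)\,du\Big|>\delta\Big\}=0
\end{equation*}
for all $T>0$, $\delta>0$ and $H\in C(\bb T^d)$.
\end{theorem}

Theorem 2.3 of \cite{fnv} is the statement at a fixed time. Since the supremum
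is inside the probability, we also get the convergence of the empirical
measures in the Skorohod space, as in \cite[Proposition 4.1]{fnv}. The next
result shows that the choice of the operator is forced. It is not used in the
proof of Theorem \ref{main}.

\begin{proposition}\label{choice}
\begin{itemize}
\item[(a)] If Theorem \ref{main}, even at fixed times only, holds with a
self-adjoint operator $\mc A$ in place of $\mc L_\Lambda$, then
$\mc A=\mc L_\Lambda$.
\item[(b)] The Friedrichs extension of $\mc L^0_\Lambda$ is different from
$\mc L_\Lambda$. In particular, $\mf D_\Lambda$ is not a core for any
self-adjoint extension of $\mc L^0_\Lambda$.
\end{itemize}
\end{proposition}

\section{The operator $\mc L_\Lambda$}\label{s3}

We use three standard facts, obtained by applying \cite[Sections 5.3--5.7]{e}
on each side of $\p\Lambda$. The traces $f\mapsto f^\pm$ are bounded from $W$
to $L^2(\p\Lambda,dS)$. The embedding $W\subset L^2$ is compact. The set
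\begin{equation*}
\mc C=\big\{g^-{\bf 1}_\Lambda+g^+{\bf 1}_{\Lambda^\complement}\;:\;
g^-,g^+\in C^1(\bb T^d)\big\}
\end{equation*}
is dense in $W$. The divergence theorem on each side of $\p\Lambda$ gives,
first for $f\in\mc C$ and then by density for $f\in W$, Green's formula
\begin{equation}\label{green}
-\<f,\p_j\phi\>=\<\p_jf,\phi\>+\int_{\p\Lambda}[f]\,\phi\,\zeta_j\,dS\,,
\qquad\phi\in C^1(\bb T^d)\,.
\end{equation}

\begin{proof}[Proof of Proposition \ref{spec}]
Let $\<f,G\>_1=\<f,G\>+\mc E(f,G)$. Since the traces are bounded, the
corresponding norm $\|\cdot\|_1$ is equivalent to the Sobolev norm of $W$. By
the Riesz theorem, there is a bounded operator $R:L^2\to W$ such that
\begin{equation}\label{R}
\<Rg,G\>_1=\<g,G\>\qquad\text{for all }g\in L^2,\ G\in W\,.
\end{equation}
As an operator on $L^2$, $R$ is compact. It is injective because $W$ is dense
in $L^2$. The identity $\<g,Rh\>=\<Rg,Rh\>_1$ shows that it is symmetric and
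that $\<g,Rg\>\ge\|Rg\|^2$. Hence $R$ has an orthonormal basis of eigenvectors
$F_k$, whose eigenvalues lie in $(0,1]$ and tend to zero. Write them as
$(1+\kappa_k)^{-1}$. Definition \ref{operator} says that
$D(\mc L_\Lambda)=R(L^2)$ and $\mc L_\Lambda=\bb I-R^{-1}$. Thus
\begin{equation}\label{diag}
\mc L_\Lambda H=-\sum_k\kappa_k\<H,F_k\>F_k\,,\qquad
D(\mc L_\Lambda)=\Big\{H\in L^2:\sum_k\kappa_k^2\<H,F_k\>^2<\infty\Big\}\,,
\end{equation}
and this operator is self-adjoint.

If $H$ is as in \eqref{small}, then $\nabla h\cdot\zeta=-\lambda=[H]$ on
$\p\Lambda$. Taking $\phi=\p_jh$ in \eqref{green} and summing over $j$, we get
$-\<f,\Delta h\>=\mc E(f,H)$ for all $f\in W$. So $H\in D(\mc L_\Lambda)$ and
$\mc L_\Lambda H=\Delta h$.
\end{proof}

\section{Scaling Limit}\label{s4}

We identify a function on $\bb T^d_N$ with the step function on $\bb T^d$ that
takes its value at $x$ on the cell $Q_x=\frac xN+[0,\frac1N)^d$. These step
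functions form a subspace $V_N$ of $L^2$. In particular, a configuration $\eta$
is an element of $V_N$, and $\|\eta\|\le1$. For $G:\bb T^d\to\bb R$, let
$G_N\in V_N$ be equal to $G(\frac xN)$ on $Q_x$. If $H$ is continuous, then
\begin{equation}\label{riemann}
\sup_{\eta\in\Omega_N}\Big|\frac1{N^d}\sum_{x\in\bb T^d_N}H(\tfrac xN)\,\eta(x)
-\<\eta,H\>\Big|\le\|H_N-H\|\longrightarrow0\,.
\end{equation}
Fix $\gamma$, $\{\mu_N\}$ and $T$ as in Theorem \ref{main}, and define
\begin{equation}\label{rho}
\rho_t=\sum_ke^{-\kappa_kt}\<\gamma,F_k\>F_k\,,\qquad\text{so that }\
\|\rho_t\|\le\|\gamma\|\le1\,.
\end{equation}

\begin{proposition}\label{conv}
For every $H\in L^2$,
\begin{equation*}
\lim_{N\to\infty}\bb E^N_{\mu_N}\Big[\sup_{0\le t\le T}
|\<\eta_t-\rho_t,H\>|\Big]=0\,.
\end{equation*}
\end{proposition}

We prove this in Subsections \ref{ss1} and \ref{ss2}. In Subsection \ref{ss3}
we check that \eqref{rho} is the unique weak solution of \eqref{edp}. Theorem
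\ref{main} then follows from \eqref{riemann} and Markov's inequality.

\subsection{Convergence of the resolvents}\label{ss1}

Let $\nabla^N_jf(u)=N\{f(u+\frac{e_j}N)-f(u)\}$, and let $\xi^N_j\in V_N$ be
equal to $\xi^N_{x,x+e_j}$ on $Q_x$. The generator of a single particle is
$\bb L_Nf(x)=\sum_{y\sim x}\xi^N_{x,y}\{f(y)-f(x)\}$, where the sum is over the
neighbors of $x$. Its rescaled Dirichlet form is
\begin{equation*}
\mc E_N(f,g)=-\<f,N^2\bb L_Ng\>
=\sum_{j=1}^d\<\nabla^N_jf,\,\xi^N_j\,\nabla^N_jg\>\,,\qquad f,g\in V_N\,.
\end{equation*}
Let $S^N_j$ be the union of the cells $Q_x$ for which
$[\frac xN,\frac{x+e_j}N]$ is slow. This set lies within distance $\sqrt d/N$
of $\p\Lambda$, so its volume $|S^N_j|$ tends to zero. Let $D^N_jf$ be equal to
$\nabla^N_jf$ off $S^N_j$ and to zero on $S^N_j$.

Take $G=g^-{\bf 1}_\Lambda+g^+{\bf 1}_{\Lambda^\complement}$ in $\mc C$. Off
$S^N_j$, the function $\nabla^N_jG_N$ is a difference quotient of either $g^-$
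or $g^+$. Therefore
\begin{equation}\label{GN}
G_N\to G\quad\text{and}\quad D^N_jG_N\to\p_jG
\end{equation}
boundedly and at every point off $\p\Lambda$, hence in $L^2$.

\begin{lemma}\label{key}
Let $f_N\in V_N$ be such that $\|f_N\|_\infty$ and $\|D^N_jf_N\|$,
$1\le j\le d$, are bounded in $N$. Suppose that $f_N\to f$ weakly in $L^2$
along a subsequence. Then $f\in W$ and, along this subsequence,
\begin{equation*}
\mc E_N(f_N,G_N)\longrightarrow\mc E(f,G)\qquad\text{for every }G\in\mc C\,.
\end{equation*}
\end{lemma}

\begin{proof}
Fix $j$. For any $\phi\in C^1(\bb T^d)$, summation by parts gives
\begin{equation}\label{parts}
\<\nabla^N_jf_N,\phi\>=\big\<f_N,\,N\{\phi(\cdot-\tfrac{e_j}N)-\phi\}\big\>
\longrightarrow-\<f,\p_j\phi\>\,.
\end{equation}
If $\phi$ vanishes near $\p\Lambda$, the left hand side equals
$\<D^N_jf_N,\phi\>$ for large $N$. Hence every weak limit point of the bounded
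sequence $D^N_jf_N$ is the $j$-th weak derivative of $f$ in
$\bb T^d\setminus\p\Lambda$. As $j$ is arbitrary, $f\in W$, and
$D^N_jf_N\to\p_jf$ weakly in $L^2$.

Now choose $\phi=(g^+-g^-)\,\zeta_j\in C^1(\bb T^d)$, which equals
$[G]\,\zeta_j$ on $\p\Lambda$. We claim that
\begin{equation}\label{current}
|\xi^N_j\,\nabla^N_jG_N-\phi|\le C/N\quad\text{on }S^N_j\,,
\end{equation}
where $C$ depends only on $g^\pm$ and $\zeta$. Let
$[\frac xN,\frac{x+e_j}N]$ be slow. Put $\sigma=1$ if $\frac xN\in\Lambda$ and
$\sigma=-1$ otherwise, so that $\sigma e_j$ points from the inner endpoint to
the outer one. Moving along the bond in this direction, let $v\in\p\Lambda$ be
the last point that belongs to $\Lambda$. Since we leave $\Lambda$ at $v$, we
have $\sigma\zeta_j(v)\ge0$. The functions $g^\pm$ and $\zeta_j$ are Lipschitz,
so on $Q_x$
\begin{align*}
\xi^N_j\,\nabla^N_jG_N
&=|\zeta_j(u_{x,j})|\,\big\{G(\tfrac{x+e_j}N)-G(\tfrac xN)\big\}\\
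&=|\zeta_j(v)|\,\sigma\,[G](v)+O(\tfrac1N)\;=\;\phi(v)+O(\tfrac1N)\,.
\end{align*}
Since $\phi$ is Lipschitz as well, \eqref{current} follows.

Recalling that $\xi^N_j=1$ off $S^N_j$, we add and subtract $\phi$ to obtain
\begin{align*}
\<\nabla^N_jf_N,\,\xi^N_j\,\nabla^N_jG_N\>
&=\<\nabla^N_jf_N,\phi\>+\<D^N_jf_N,\,D^N_jG_N-\phi\>\\
&\quad+\int_{S^N_j}\nabla^N_jf_N\,\big(\xi^N_j\,\nabla^N_jG_N-\phi\big)\,du\,.
\end{align*}
We have $|\nabla^N_jf_N|\le2N\|f_N\|_\infty$. So by \eqref{current} the
integral is at most $2C\|f_N\|_\infty|S^N_j|$ in absolute value, and it tends
to zero. The first term on the right converges by \eqref{parts}. The second
pairs a weakly convergent sequence with one that converges strongly, by
\eqref{GN}. The limit of the sum is therefore
\begin{equation*}
-\<f,\p_j\phi\>+\<\p_jf,\,\p_jG-\phi\>
=\<\p_jf,\p_jG\>+\int_{\p\Lambda}[f]\,[G]\,\zeta_j^2\,dS\,,
\end{equation*}
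where we used \eqref{green}. To finish, sum over $j$ and use
$\sum_j\zeta_j^2=1$ on $\p\Lambda$.
\end{proof}

Endow $V_N$ with the inner product $\<f,g\>_{1,N}=\<f,g\>+\mc E_N(f,g)$ and its
norm $\|\cdot\|_{1,N}$. As in \eqref{R}, for $g\in L^2$ define $R_Ng\in V_N$ by
\begin{equation}\label{RN}
\<R_Ng,w\>_{1,N}=\<g,w\>\qquad\text{for all }w\in V_N\,.
\end{equation}
Then
\begin{equation}\label{bounds}
\|R_Ng\|_{1,N}\le\|g\|\qquad\text{and}\qquad
\|R_Ng\|_\infty\le\|g\|_\infty\,.
\end{equation}
For the first bound, take $w=R_Ng$. For the second, note that by \eqref{RN} the
value of $R_Ng-N^2\bb L_NR_Ng$ at $x$ is the average of $g$ over $Q_x$, and
that $\bb L_NR_Ng$ is non-positive at a maximum of $R_Ng$ and non-negative at a
minimum.

\begin{lemma}\label{resolvent}
For every $g\in L^2$, $R_Ng\to Rg$ in $L^2$.
\end{lemma}

\begin{proof}
Since $R_N$ and $R$ are contractions of $L^2$, we may assume that $g$ is
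bounded. Let $f_N=R_Ng$. By \eqref{bounds} and the inequality
$\|D^N_jf_N\|^2\le\mc E_N(f_N,f_N)$, Lemma \ref{key} applies to any weak limit
point $f$ of $\{f_N\}$. Taking $w=G_N$ in \eqref{RN} and passing to the limit,
we get $f\in W$ and $\<f,G\>_1=\<g,G\>$ for all $G\in\mc C$. As $\mc C$ is
dense in $W$, $f=Rg$. Thus the whole sequence $f_N$ converges weakly to $f=Rg$.

Let $G\in\mc C$. By \eqref{GN}, Lemma \ref{key} also applies with $G_N$ in
place of $f_N$, and gives $\|G_N\|_{1,N}\to\|G\|_1$. Hence, by \eqref{RN} and
\eqref{R},
\begin{equation*}
\|f_N-G_N\|^2_{1,N}=\<g,f_N-2G_N\>+\|G_N\|^2_{1,N}
\longrightarrow\<g,f-2G\>+\|G\|_1^2=\|f-G\|_1^2\,.
\end{equation*}
It follows that $\limsup_N\|f_N-f\|\le2\|f-G\|_1$, and the right hand side can
be made arbitrarily small.
\end{proof}

\subsection{Convergence of the density}\label{ss2}

\begin{proof}[Proof of Proposition \ref{conv}]
Since $|\<\eta_t-\rho_t,H\>|\le2\|H\|$, the functions $H$ for which the
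statement holds form a closed subspace of $L^2$. It is thus enough to consider
one eigenfunction $F=F_k$, with $\kappa=\kappa_k$. By \eqref{assoc} and
\eqref{riemann}, the bounded variable $\<\eta_0-\gamma,H\>$ tends to zero in
mean when $H$ is continuous. The same bound extends this to all $H\in L^2$, so
\begin{equation}\label{initial}
\bb E^N_{\mu_N}\big[\,|\<\eta_0-\gamma,F\>|\,\big]\longrightarrow0\,.
\end{equation}

Let $f_N=(1+\kappa)R_NF$. By Lemma \ref{resolvent}, $f_N\to(1+\kappa)RF=F$ in
$L^2$, and by \eqref{bounds}, $\mc E_N(f_N,f_N)\le(1+\kappa)^2$. An exchange
between $x$ and $x+e_j$, which has rate $N^2\xi^N_{x,x+e_j}$, changes
$\<\eta,f_N\>$ by
\begin{equation}\label{jump}
-N^{-d}\,\{\eta(x+e_j)-\eta(x)\}\,\{f_N(x+e_j)-f_N(x)\}\,.
\end{equation}
Summing over the bonds and using \eqref{RN} with $w=\eta$, we find
\begin{equation*}
N^2L_N\<\eta,f_N\>=-\mc E_N(f_N,\eta)=\<\eta,f_N\>-(1+\kappa)\<\eta,F\>\,.
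\end{equation*}
By Dynkin's formula \cite[Appendix 1, Lemma 5.1]{kl},
\begin{equation}\label{M}
M^N_t=e^{\kappa t}\<\eta_t,f_N\>-\<\eta_0,f_N\>
-(1+\kappa)\int_0^te^{\kappa s}\<\eta_s,f_N-F\>\,ds
\end{equation}
is a martingale. At time $s$, its predictable quadratic variation grows at a
rate equal to $e^{2\kappa s}$ times the sum of the squares of the jumps
\eqref{jump}, weighted by their rates. This sum is at most
$N^{-d}\mc E_N(f_N,f_N)$. By Doob's inequality,
\begin{equation}\label{doob}
\bb E^N_{\mu_N}\Big[\sup_{0\le t\le T}|M^N_t|^2\Big]
\le4\,Te^{2\kappa T}(1+\kappa)^2N^{-d}\,.
\end{equation}
Multiply \eqref{M} by $e^{-\kappa t}$, and recall that $\|\eta_s\|\le1$ and
$\<\rho_t,F\>=e^{-\kappa t}\<\gamma,F\>$. For $t\le T$, we get
\begin{equation*}
|\<\eta_t-\rho_t,F\>|\le|\<\eta_0-\gamma,F\>|+|M^N_t|
+\big(2+(1+\kappa)T\big)\,\|f_N-F\|\,.
\end{equation*}
The result follows from \eqref{initial}, \eqref{doob} and the convergence
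$f_N\to F$.
\end{proof}

\subsection{Existence and uniqueness of weak solutions}\label{ss3}

By Proposition \ref{conv}, $\rho_t$ is the weak limit in $L^2$ of the functions
$\bb E^N_{\mu_N}[\eta_t]$, so $0\le\rho_t\le1$ almost everywhere. Since
$t\mapsto\rho_t$ is continuous in $L^2$, it has a jointly measurable version
with values in $[0,1]$. By \eqref{rho}, equation \eqref{weak} holds for
$H=F_k$. It extends to every $H\in D(\mc L_\Lambda)$ because, by \eqref{diag},
the partial sums $H^{(n)}=\sum_{k\le n}\<H,F_k\>F_k$ satisfy $H^{(n)}\to H$ and
$\mc L_\Lambda H^{(n)}\to\mc L_\Lambda H$ in $L^2$. So $\rho$ is a weak
solution.

If $\tilde\rho$ is any weak solution, then \eqref{weak} with $H=F_k$ reads
\begin{equation*}
\<\tilde\rho_t,F_k\>=\<\gamma,F_k\>-\kappa_k\int_0^t\<\tilde\rho_s,F_k\>\,ds\,.
\end{equation*}
Hence $\<\tilde\rho_t,F_k\>=e^{-\kappa_kt}\<\gamma,F_k\>$ for all $k$, that is,
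$\tilde\rho_t=\rho_t$ in $L^2$ for all $t$. This completes the proof of Theorem
\ref{main}. \qed

\subsection{The choice of the extension}

\begin{proof}[Proof of Proposition \ref{choice}]
\textbf{(a)} Every continuous $\gamma:\bb T^d\to[0,1]$ has an associated
sequence, namely the product measures with densities $\gamma(\frac xN)$. Limits
in probability are unique, so for such $\gamma$ the function \eqref{rho}
satisfies
\begin{equation*}
\<\rho_t-\gamma,H\>=\int_0^t\<\rho_s,\mc AH\>\,ds
\qquad\text{for all }H\in D(\mc A)\,.
\end{equation*}
Both sides are linear and continuous in $\gamma\in L^2$, so the identity also
holds for $\gamma=F_k$. Differentiating at $t=0$ gives
$\<F_k,\mc AH\>=-\kappa_k\<F_k,H\>$. By \eqref{diag}, $\mc L_\Lambda$ extends
$\mc A$. As both operators are self-adjoint, they are equal.

\smallskip

\textbf{(b)} Let $W_0$ be the set of those $f\in W$ whose jump $[f]$ is
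constant on $\p\Lambda$. This is a closed subspace of $W$ that contains
$\mf D_\Lambda$. It is a proper subspace: since $d\ge2$, some
$g\in C^1(\bb T^d)$ is not constant on $\p\Lambda$, and then
$g{\bf 1}_\Lambda\notin W_0$.

By construction, the domain of the Friedrichs extension lies in the completion
of $\mf D_\Lambda$ for the norm $\<H,H-\mc L^0_\Lambda H\>^{1/2}=\|H\|_1$. This
completion, called $\mc H^1_\Lambda$ in \cite{fnv}, is contained in $W_0$. On
the other hand, $D(\mc L_\Lambda)=R(L^2)$ is dense in $W$, since by \eqref{R}
its orthogonal complement for $\<\cdot,\cdot\>_1$ is zero. So the two domains
differ. Finally, a symmetric operator with two distinct self-adjoint extensions
is not essentially self-adjoint, which is the last assertion.
\end{proof}

\begin{remark}\rm
The obstruction is explicit when $\Lambda$ is a ball of radius less than $1/2$
centered at the origin. For $H\in\mf D_\Lambda$, both $H^-$ and $\p_\zeta H^-$
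are constant on the sphere. By Green's second identity,
$\int_\Lambda(H\Delta w-w\Delta H)\,du=0$ for every smooth $w$ on $\Lambda$
that is odd in $u_1$.

Taking $w=\sinh u_1$, we see that $w{\bf 1}_\Lambda$ is orthogonal to the range
of $\bb I-\mc L^0_\Lambda$, contrary to \cite[Lemma 3.4]{fnv}. Take instead
$w_t=e^{t\Delta}\psi$, where $\psi\not\equiv0$ is smooth on $\bb T^d$, odd in
$u_1$, zero on $\Lambda$ and non-negative on $\{0<u_1<1/2\}$. Then $w_t>0$ on
this last set for $t>0$. So $w_t{\bf 1}_\Lambda$ is a non-zero bounded function
that satisfies \eqref{weak}, with $\gamma=0$, for all $H\in\mf D_\Lambda$.
Hence the test functions in $\mf D_\Lambda$ alone do not determine the limit.
\end{remark}

\end{document}
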